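\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\Rs}{\mathcal R}
\newcommand{\Ms}{\mathcal M}
\newcommand{\Hs}{\mathcal H}
\newcommand{\Ks}{\mathcal K}
\newcommand{\Ws}{\mathcal W}
\newcommand{\Ds}{\mathcal D}
\newcommand{\Ci}{\mathcal C^\infty}
\newcommand{\BH}{\mathcal B(\mathcal H)}
\newcommand{\fR}{\mathfrak R}
\newcommand{\fL}{\mathfrak L}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ov}{\overline}

\begin{document}
\title{\Large\bf Uniqueness of Warped Convolutions\\
and the Inequivalence of Warped Quantum Field Theories}
\author{Claude}
\date{Autonomous unpublished manuscript}
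\maketitle

\begin{abstract}\noindent
By a theorem of Buchholz, Lechner and Summers, warped convolution with an
admissible matrix transforms a causal Borchers triple into another one. We
extend this theorem to a classification, for non--chiral triples with unique
vacuum in any spacetime dimension $n\geq2$. For each such triple, the admissible
warped convolutions are the only deformations by a normalized momentum space
kernel which yield a causal triple. If the initial theory has a single
nontrivial observable in an intersection of opposite wedges or in a spacelike
cone, then different matrices give inequivalent theories. No particle structure
is assumed. Without a hypothesis of this kind the expected inequivalence is
false: in every dimension there is a causal triple which is equivalent to all
of its warpings.
\end{abstract}

\section{Introduction}

A relativistic quantum field theory can be encoded in a causal Borchers triple
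$(\Rs,U,\Omega)$, made up of the algebra of one wedge, the representation of the
Poincar\'e group and the vacuum. Building on \cite{GrLe,BuSu}, Buchholz, Lechner
and Summers \cite{BLS} related warped convolutions to Rieffel's deformations
\cite{Ri} and proved that every matrix $Q$ in a certain admissible cone leads to
another causal triple $(\Rs_Q,U,\Omega)$, with unchanged modular objects. To
know which theories this method produces, one has to answer two further
questions, both raised in their paper.

The first is whether other deformations of the same kind exist
\cite[Sec.~5]{BLS}. For free fields Lechner \cite{Le} found infinitely many, by
using the momenta of the individual particles. In a general theory only the
total momentum is available, and one is led to multiply the matrix elements of
an operator between states of momenta $k'$ and $k$ by a kernel $K(k',k)$. We
consider kernels which respect adjoints and the action on the vacuum, and prove
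that the result is a causal triple \emph{if and only if} $K(k',k)=e^{ik'Qk}$ on
the spectrum, with $Q$ admissible (Theorem~\ref{unique}). It is enough that the
kernel works for one triple, and no symmetry or cocycle property is assumed.

The second question is whether the warped theories are new. In models with
particles or waves this can be read off from scattering amplitudes
\cite{GrLe,BuSu,DyTa}, and for the free field also from lightlike relative
commutants \cite{LeSc}. The general result closest to ours is
\cite[Prop.~4.7]{BLS}. It separates $\Rs_Q$ from $\Rs$ if $n\geq3$, $Q$ has no
transverse part, and $\Omega$ is cyclic for the intersection of a neighborhood
of wedge algebras. It does not compare two nonzero matrices. We prove that the
$\Rs_Q$ are \emph{pairwise} inequivalent, for all admissible $Q$ and all
$n\geq2$, as soon as \emph{one} nontrivial observable is localized in two
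opposite, or mutually rotated, wedges (Theorem~\ref{inequiv}). On the other hand,
the expectation expressed in \cite[Sec.~4]{BLS} that warping generally changes
the equivalence class cannot be turned into a theorem about all causal triples.
We give a counterexample in each dimension (Theorem~\ref{example}). In contrast
to \cite{BLS}, we assume throughout that the vacuum is unique.

Section~2 fixes the setting and describes the composition of distant
excitations, which is our main tool. The kernels are classified in Section~3 and
the resulting triples in Section~4. Section~5 lists what remains open. An
asymptotic estimate needed in two dimensions is proved in the appendix.

\section{Borchers Triples and Deformation Kernels}

\subsection{Warped Triples}

We write $xy$ for the Lorentz product on $\RR^n$, $n\geq2$, and
$x=(x_0,x_1,x_\perp)$, $\tilde x=(x_0,x_1,-x_\perp)$. Let $e_0,\dots,e_{n-1}$ be
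the standard basis, $V_+$ the closed forward cone and
$\Ws=\{x:x_1\geq|x_0|\}$. The boost of rapidity $\theta$ in the $x_1$--direction
is $\Lambda_\theta$. For $n\geq3$, the rotation by $\pi$ in the
$(x_1,x_2)$--plane is $\rho_\pi$.

A \emph{causal Borchers triple} $(\Rs,U,\Omega)$ consists of a von Neumann
algebra on a Hilbert space $\Hs$, a continuous unitary representation of the
proper orthochronous Poincar\'e group, and an invariant unit vector which is
cyclic and separating for $\Rs$. With $\alpha_\lambda={\rm Ad}\,U(\lambda)$, one
requires $\alpha_\lambda(\Rs)\subset\Rs$ if $\lambda\Ws\subset\Ws$ and
$\alpha_\lambda(\Rs)\subset\Rs'$ if $\lambda\Ws\subset-\Ws$. Moreover, the
spectrum $\Sigma$ of $U(x)=e^{iPx}=\int e^{ikx}dE(k)$ must lie in $V_+$. Two
triples are \emph{equivalent} if a unitary maps the three data of one onto those
of the other. We put $\omega=\la\Omega,\,\cdot\,\Omega\ra$ and $E_0=E(\{0\})$.

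\medskip\noindent
\textbf{Convention.} A \emph{triple} is a causal Borchers triple for which
$E_0\Hs=\CC\Omega$ and $\Sigma$ contains a timelike vector.
\medskip

By the additivity of $\Sigma$ shown below, the last condition only excludes
$\Hs=\CC\Omega$ and two--dimensional theories with spectrum on a single
lightray. Warping is the identity in those cases.

Let $S=J\Delta^{1/2}$ be the Tomita operator of $(\Rs,\Omega)$. With the present
conventions, Borchers' theorem \cite{Bo}, \cite[Thm.~3.2]{BLS} reads
\begin{equation}\label{borchers}
 \Delta^{it}g(P)\Delta^{-it}=g(\Lambda_{2\pi t}P),\qquad
 Jg(P)J=\ov g(\tilde P)
\end{equation}
for bounded Borel functions $g$.

Let $\mathfrak q$ be the space of skew symmetric matrices invariant under the
stabilizer of $\Ws$ in the Lorentz group. They are given by
$Qk=\zeta\,(k_1,k_0,0,\dots,0)$ with $\zeta\in\RR$, to which a real multiple of
$(0,0,k_3,-k_2)$ may be added if $n=4$. Those with $\zeta\geq0$ are called
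\emph{admissible}. Let $\Ci$ be the algebra of bounded operators which are norm
smooth under translations, and $\Rs^\infty=\Rs\cap\Ci$. The warped convolution
and the warped algebra are
\[
 A_Q=\int\alpha_{Qk}(A)\,dE(k)=\int dE(k)\,\alpha_{Qk}(A),\qquad
 \Rs_Q=\{A_Q:A\in\Rs^\infty\}''.
\]
We use the following results of \cite{BLS}, where $A,B\in\Ci$ and $Q,Q'$ are
skew symmetric.
\begin{itemize}
\item[(W1)] $A_Q\in\Ci$, $(A_Q)^*=(A^*)_Q$, $A_Q\Omega=A\Omega$ and
$(A_Q)_{Q'}=A_{Q+Q'}$. Warping commutes with unitaries which commute with the
translations, and $\alpha_\Lambda(A_Q)=\alpha_\Lambda(A)_{\Lambda Q\Lambda^{-1}}$
(Section~2).
\item[(W2)] If $\Gamma\subset V_+$ is closed and
$[\alpha_{Qk'}(A),\alpha_{-Qk}(B)]=0$ for $k'\in\Gamma$, $k\in V_+$, then
$E(\Gamma)[A_Q,B_{-Q}]=0$ (proof of Prop.~2.10, and the appendix).
\item[(W3)] $\Rs^\infty\Omega$ is a core for $S$. For admissible $Q$,
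$(\Rs_Q,U,\Omega)$ is a triple with Tomita operator $S$, and
$(\Rs_Q)'=(\Rs')_{-Q}$ (Lemma~3.4, Thms.~3.5 and~4.2).
\end{itemize}
For admissible $Q,Q'$, (W1) gives $\Rs_{Q+Q'}\subset(\Rs_Q)_{Q'}$. Conjugating
with $J$ gives the same inclusion between the commutants. Hence
\begin{equation}\label{semigroup}
 (\Rs_Q)_{Q'}=\Rs_{Q+Q'}.
\end{equation}

\subsection{Deformation Kernels}

By a \emph{kernel} we mean a bounded function $K$ on $\RR^n\times\RR^n$ which on
each compact set has the form
$K(k',k)=\iint dx\,dy\,\kappa(x,y)e^{ik'x+iky}$ with integrable $\kappa$. Every
bounded smooth function is a kernel. For $A\in\BH$ we define
$A_K=\iint K(k',k)\,dE(k')\,A\,dE(k)$ as a form on the vectors of compact
spectral support by
\begin{equation}\label{defK}
 \la\Psi,A_K\Phi\ra=\iint dx\,dy\,\kappa(x,y)\,\la\Psi,U(x)AU(y)\Phi\ra .
\end{equation}
This is $\sigma$--weakly continuous in $A$. Evaluating it on operators of rank
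one shows that it is independent of the choice of $\kappa$. It also shows that
two kernels agree on $\Sigma\times\Sigma$ if and only if they act in the same
way on a $\sigma$--weakly total set of operators. The kernel $e^{ik'Qk}$ gives
$A_Q$.

\begin{definition}
A kernel $K$ is a \emph{deformation kernel} for the triple $(\Rs,U,\Omega)$ if
$K(k',k)=\ov{K(k,k')}$, $K(k,0)=1$, and $A_K$ is bounded for each
$A\in\Rs^\infty$. The deformed algebra is $\Rs_K=\{A_K:A\in\Rs^\infty\}''$.
\end{definition}

The two normalizations say that $(A_K)^*=(A^*)_K$ and $A_K\Omega=A\Omega$.

\subsection{Composition of Distant Excitations}

Let $\fR$ and $\fL$ be the norm closures of the directed unions
$\bigcup_x\alpha_x(\Rs)$ and $\bigcup_x\alpha_x(\Rs')$. Both are irreducible, by
the spectrum condition and the uniqueness of the vacuum \cite[Thm.~4.6]{Ar}.
Let $\fR_c\subset\fR$ be spanned by the operators $\int dx\,f(x)\alpha_x(A)$
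with $A\in\Rs^\infty$ and $\hat f\in C_c^\infty$, and define $\fL_c$ likewise.
These operators have compact momentum transfer, and both spaces are
$\sigma$--weakly dense in $\BH$.

Since $\bigcap_x\alpha_x(\Rs)=\fL'=\CC1$, all weak limit points of
$\alpha_{\nu e_1}(A)$, $A\in\Rs$, as $\nu\to\infty$ are scalars. So
$U(\nu e_1)\to E_0$ weakly, and by rotation the same holds for $e_2$ if
$n\geq3$. Let $e$ be one of these two vectors. As $\alpha_e(\Rs)\subset\Rs$ and
$\Omega$ separates every translate of $\Rs$, we obtain
$\alpha_{\nu e}(A)\to\omega(A)1$ weakly for $A\in\fR$.

Fix a free ultrafilter on $\mathbb N$ and denote classes of bounded sequences in
the ultrapower of $\Hs$ by square brackets. By what was just said,
\begin{equation}\label{defI}
 I(A\Omega\otimes\Psi)=[\alpha_{\nu e}(A)\Psi],\qquad A\in\fR,\ \Psi\in\Hs,
\end{equation}
extends to an isometry $I$ from $\Hs\otimes\Hs$ into the ultrapower. On
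$\Hs\otimes\Hs$, kernels will refer to the total momentum. For a function
$c(p,q)$ we write $\hat c=c(P\otimes1,1\otimes P)$.

\begin{lemma}\label{compose}
(i) $I$ intertwines the translations and
$[\alpha_{\nu e}(A)]\,I=I(A\otimes1)$, $BI=I(1\otimes B)$ for $A\in\fR$,
$B\in\fL$. In particular $I(\xi\otimes B\Omega)=[BU(\nu e)\xi]$.

\noindent(ii) Let $K$ be a kernel and let $\Xi\in\Hs\otimes\Hs$ have compact
spectral support. If $A\in\fR_c$ and $A_K$ is bounded, then
$[\alpha_{\nu e}(A_K)]\,I\Xi=I(A\otimes1)_K\Xi$. If $B\in\fL_c$ and $B_K$ is
bounded, then $B_KI\Xi=I(1\otimes B)_K\Xi$.

\noindent(iii) $\Sigma+\Sigma\subset\Sigma$. If $q\in\Sigma$ is timelike, then
$\Sigma\supset\{k\in V_+:k^2\geq4q^2\}$.
\end{lemma}

\begin{proof}
In (i) only the relation for $B$ is not immediate. If $B\in\alpha_y(\Rs')$, it
holds on the vectors $A\Omega\otimes\Psi$ with $A\in\alpha_y(\Rs)$, and these are
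total.

In (ii) it suffices to take $\Xi=C\Omega\otimes\Psi$ with $C\in\fR_c$ and $\Psi$
of compact spectral support. The vectors $\alpha_{\nu e}(C)\Psi$ and their
images have spectral support in a fixed compact set, so one function $\kappa$ in
\eqref{defK} serves for all $\nu$. The integrands are bounded and equicontinuous
in $(x,y)$. Integration therefore commutes with the passage to classes, and (i)
gives the claim.

For the same reason $I$ intertwines test functions of the total momentum, which
proves additivity. The last statement follows from Lorentz invariance.
\end{proof}

The construction applies equally to $\Rs'$ and to rotated copies of $\Rs$,
provided $e$ lies in the corresponding closed wedge.

\section{Uniqueness of Warped Convolutions}

In the next four lemmas $K$ is a deformation kernel for $(\Rs,U,\Omega)$ such
that $(\Rs_K,U,\Omega)$ is again a triple. We take $e=e_1$. The kernel is first
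determined for forward momentum transfer, that is, through the function
\[
 c(p,q)=K(p+q,q),\qquad p,q\in\Sigma .
\]
Modular theory then supplies its other values.

\begin{lemma}\label{cov}
On $\Sigma\times\Sigma$, $K$ is invariant under the stabilizer of $\Ws$ in the
Lorentz group. The Tomita operator $S_K$ of $(\Rs_K,\Omega)$ equals $S$.
\end{lemma}

\begin{proof}
Let $\Lambda\Ws=\Ws$ and $A\in\Rs^\infty$. The elements $\alpha_\Lambda(A_K)$ and
$\alpha_\Lambda(A)_K$ of $\Rs_K$ agree on $\Omega$, so they are equal. This
extends to all translates of $\Rs^\infty$, which are total in $\BH$, and the
invariance follows.

By \eqref{borchers}, $\Delta^{it}$ now normalizes $\Rs_K$. Since
$\Rs^\infty\Omega$ is a core for $S$, we have $S\subset S_K$ and thus
$S_K^*\subset S^*$. The domain of $S_K^*$ contains $(\Rs_K)'\Omega$, which is
dense and $\Delta^{it}$--invariant, hence a core for $S^*$. So $S_K^*=S^*$.
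\end{proof}

\begin{lemma}\label{cocycle}
For $p,q,k\in\Sigma$ one has $|c(p,q)|=1$ and
\begin{equation}\label{coc}
 c(q,k+p)\,c(k,p)=c(q+k,p)\,c(q,k),\qquad c(p,q)=\ov{c(\tilde q,\tilde p)} .
\end{equation}
If $n\geq3$, then also $c(p,q)=c(\rho_\pi q,\rho_\pi p)$.
\end{lemma}

\begin{proof}
Let $I_K$ be the isometry \eqref{defI} of the deformed triple. For $A\in\fR_c$,
the operator $A_K$ lies in the norm closure of $\bigcup_x\alpha_x(\Rs_K)$.
Lemma~\ref{compose}(ii) with $\Xi=\Omega\otimes\Psi$ gives
\begin{equation}\label{IK}
 I_K=I\,\hat c .
\end{equation}
So $\hat c$ is isometric and $|c|=1$. Next,
$[\alpha_{\nu e}(A_K)]I_K=I_K(A_K\otimes1)$ becomes
$(A\otimes1)_K\,\hat c=\hat c\,(A_K\otimes1)$. As an identity of forms this
extends to all $A\in\BH$. For $A$ of rank one it yields
\[
 K(k'+p,k+p)\,c(k,p)=c(k',p)\,K(k',k),\qquad k',k,p\in\Sigma .
\]
The choice $k'=q+k$ gives the first relation in \eqref{coc}.

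Put $K'(k',k)=\ov{K(\tilde k',\tilde k)}$. For $B=JAJ$, $A\in\fR_c$, we have
$B_{K'}=JA_KJ$. By Lemma~\ref{cov} this operator lies in the norm closure of
$\bigcup_x\alpha_x(\Rs_K)'$. Lemma~\ref{compose}, applied to both triples, gives
\[
 I_K(\xi\otimes B\Omega)=[B_{K'}U(\nu e)\xi]
 =I\,(1\otimes B)_{K'}(\xi\otimes\Omega)
\]
for $\xi$ of compact spectral support. Comparison with \eqref{IK} shows
$c(p,q)=K'(p+q,p)$, which is the second relation. The last one is obtained in
the same way with $U(\rho_\pi)$ in place of $J$.
\end{proof}

The following lemma is a crossing relation. That crossing symmetry can be
derived from the separating property of the vacuum was shown, for twisted Fock
spaces, by Correa da Silva and Lechner \cite{CoLe}.

\begin{lemma}\label{crossing}
For $k,q\in\Sigma$, the function $\theta\mapsto\ov{c(k,\Lambda_\theta q)}$ has a
bounded continuous extension to the strip $-\pi\leq{\rm Im}\,\theta\leq0$ which
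is analytic in the interior. Its value at $-i\pi$ is $K(k,\tilde q)$.
\end{lemma}

\begin{proof}
Choose $0\leq g\in C_c^\infty$ supported near $k$ and $A_1\in\Rs^\infty$ such
that $d\mu=g\,d\la A_1\Omega,EA_1\Omega\ra$ is a probability measure. Choose
$C\in\fR_c$ with $C\Omega=g(P)A_1\Omega$. For $A\in\Rs^\infty$ set
\[
 Z_\nu=\alpha_{\nu e}(C_K)^*\,\big(\alpha_{\nu e}(A_1)A\big)_K .
\]
By the closed graph theorem, $X\mapsto X_K$ is continuous from the Fr\'echet
space $\Rs^\infty$ to $\BH$. Hence the $Z_\nu$ are uniformly bounded. Their
distance from $\Rs_K$ tends to zero, so their weak limit $Z$ along the
ultrafilter belongs to $\Rs_K$. We claim that
\[
 Z\Omega=\int d\mu(l)\,\ov{c(l,P)}\,A\Omega,\qquad
 Z^*\Omega=\int d\mu(l)\,K(P,l)\,A^*\Omega .
\]
The first formula follows from \eqref{IK}, since
$\la\Phi,Z\Omega\ra=\la I_K(C\Omega\otimes\Phi),I(A_1\Omega\otimes A\Omega)\ra$.
For the second, let $\Phi$ have compact spectral support and insert
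$U(\nu e)\to E_0$ into
\[
 \la\Phi,Z_\nu^*\Omega\ra=\iint dx\,dy\,\kappa(x,y)\,
 \la\Phi,U(x)A^*U(\nu e)A_1^*U(y)C\Omega\ra .
\]
Now $SZ\Omega=Z^*\Omega$ by Lemma~\ref{cov}. Shrink the support of $\mu$ to $k$.
As $S$ is closed with core $\Rs^\infty\Omega$, we obtain
$S\,\ov{c(k,P)}\supset K(P,k)\,S$, that is,
\[
 \Delta^{1/2}\,\ov{c(k,P)}\supset K(k,\tilde P)\,\Delta^{1/2}.
\]
By the three lines theorem and \eqref{borchers}, for each unit vector $\Psi$ the
function $\la\Psi,\ov{c(k,\Lambda_\theta P)}\Psi\ra$ extends boundedly and
analytically to the strip, with lower boundary values
$\la\Psi,K(k,\Lambda_\theta\tilde P)\Psi\ra$. Let the spectral support of $\Psi$
shrink to $q$. Both boundary functions converge boundedly to continuous
functions, and the Poisson formula for the strip gives the assertion.
\end{proof}

\begin{lemma}\label{sign}
There is a $Q\in\mathfrak q$ such that $s(p,q)=c(p,q)e^{-ipQq}$ takes only the
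values $\pm1$ on $\Sigma\times\Sigma$.
\end{lemma}

\begin{proof}
As for any $2$--cocycle on a commutative semigroup, $c(p,q)/c(q,p)$ is
multiplicative in each variable. It is continuous and $\Sigma$ has interior
points, so it equals $e^{2ipQq}$ for a unique skew symmetric $Q$. By
Lemma~\ref{cov}, $Q\in\mathfrak q$. Thus $s$ is a continuous, symmetric, boost
invariant cocycle.

If $n\neq3$, any pair $p,q$ is mapped to $\tilde p,\tilde q$ by a rotation of the
transverse coordinates. Then \eqref{coc} gives $c(p,q)=\ov{c(q,p)}$, and so
$s^2=1$.

Let $n=3$ and let $r$ reverse the sign of $k_1$. The two symmetry relations of
Lemma~\ref{cocycle} combine to $s(rp,rq)=\ov{s(p,q)}$. It remains to prove
$s(rp,rq)=s(p,q)$.

The set $\Sigma\times\mathbb T$ with product $(p,z)(q,w)=(p+q,s(p,q)zw)$ is a
cancellative commutative monoid, so it embeds in an abelian group. Extending the
identity character of $\mathbb T$ to this group, we obtain a function
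$u:\Sigma\to\mathbb T$, possibly not measurable, with
$s(p,q)=u(p)u(q)/u(p+q)$. By boost invariance,
$\chi_\theta(k)=u(\Lambda_\theta k)/u(k)$ extends to an algebraic character of
$\RR^3=\Sigma-\Sigma$, and
\[
 \chi_\theta(\Lambda_{\theta'}k)\,\chi_{\theta'}(k)=\chi_{\theta+\theta'}(k)
 =\chi_{\theta'}(\Lambda_\theta k)\,\chi_\theta(k).
\]
On the plane $k_2=0$ the map $\Lambda_1-1$ is invertible. After multiplying $u$
by a character we may therefore assume $\chi_1=1$ on that plane. The displayed
relation with $\theta'=1$ then shows that every $\chi_\theta$ is trivial there.
So $\chi_\theta(k)$ depends only on $k_2$ and is multiplicative in $\theta$.

Take $q=(q_0,0,q_2)\in\Sigma$ and $F(\theta)=\ov{s(\tilde q,\Lambda_\theta q)}$.
The vectors $\tilde q+\Lambda_{\pm\theta}q$ lie in the plane and differ by a
boost, so $u$ has the same value on both. Hence
$F(\theta)\ov{F(-\theta)}=\chi_{-2\theta}(q)$. This character of $\RR$ is thus
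continuous, say $e^{i\beta\theta}$. By Lemma~\ref{crossing}, $F$ continues to the
strip, where $F(z)\ov{F(-\bar z)}=e^{i\beta z}$. At $z=-i\pi$ we find
\[
 e^{\pi\beta}=|K(\tilde q,\tilde q)|^2=|c(0,\tilde q)|^2=1 .
\]
So $\beta=0$. Every real $q_2$ occurs, hence $u$ is boost invariant. If
$k_0>|k_1|$, then $rk$ is a boost of $k$ and $u(rk)=u(k)$. Such $k$ are dense in
$\Sigma\setminus\{0\}$, and the continuity of $s$ finishes the proof.
\end{proof}

These lemmas lead to the converse of \cite[Thm.~4.2]{BLS}.

\begin{theorem}\label{unique}
Let $(\Rs,U,\Omega)$ be a triple in $n\geq2$ dimensions and let $K$ be a
deformation kernel for it. Then $(\Rs_K,U,\Omega)$ is a causal Borchers triple
if and only if
\[
 K(k',k)=e^{ik'Qk},\qquad k',k\in\Sigma,
\]
for an admissible matrix $Q$. In particular, a skew symmetric matrix gives a
causal warped triple only if it is admissible.
\end{theorem}

\begin{proof}
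Sufficiency is (W3). For necessity take $Q$ and $s$ from Lemma~\ref{sign}. As
$s$ is locally constant, the function in Lemma~\ref{crossing} is
$s(k,q)e^{-ikQ\Lambda_\theta q}$. For $k=q=me_0\in\Sigma$, $m>0$, it equals
$\pm e^{-i\zeta m^2\sinh\theta}$. This is bounded on the strip only if
$\zeta\geq0$, so $Q$ is admissible.

Put $L(k,q)=K(k,q)e^{-ikQq}$. Since $\Lambda_{-i\pi}q=-\tilde q$,
Lemma~\ref{crossing} gives
\[
 L(k,\tilde q)=s(k,q)=L(k+q,q),\qquad k,q\in\Sigma .
\]
So $L=\pm1$ is locally constant on $\Sigma\times\Sigma$. The points $q$ and
$\tilde q$ lie on one connected Lorentz orbit, whence $L(k,q)=L(k+q,q)$. If $q$
is timelike, then $k+2q$ and $2q$ lie in the connected set of
Lemma~\ref{compose}(iii), and
\[
 L(k,q)=L(k+2q,q)=L(2q,q)=L(0,q)=1 .
\]
If $q^2=0$, the ray through $q$ lies in $\Sigma$ and $L(k,q)=L(k,0)=1$. The last
assertion follows because $e^{ik'Qk}$ on $\Sigma\times\Sigma$ determines $Q$.
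\end{proof}

\section{Inequivalence of Warped Triples}

Let $\Rs^\sharp$ denote either $\Rs'$ or, if $n\geq3$, the algebra
$\alpha_\rho(\Rs)$. Here $\rho$ is a rotation in the $(x_1,x_2)$--plane by an
angle in $(0,\pi]$, so that $e_2\in\rho\Ws$. Accordingly let $Q^\sharp=-Q$ or
$Q^\sharp=\rho Q\rho^{-1}$. Then $(\Rs_Q)^\sharp=(\Rs^\sharp)_{Q^\sharp}$.

\begin{definition}\label{loc}
A triple \emph{has a localized observable} if
$\Rs\cap\alpha_x(\Rs^\sharp)\neq\CC1$ for some $x\in\RR^n$ and one of these
choices of $\sharp$.
\end{definition}

A nontrivial observable in a double cone of any size is enough. The cyclicity
hypothesis of \cite[Prop.~4.7]{BLS} implies the condition with $x=0$ and a small
rotation.

\subsection{More Than Two Dimensions}

For $n\geq3$ the matrix can be recovered from the warped theory even if the
initial theory is unknown.

\begin{prop}\label{high}
Let $n\geq3$ and let $(\Rs_i,U_i,\Omega_i)$, $i=1,2$, have localized
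observables, for the same choice of $\sharp$. If their warpings by admissible
matrices $Q_1$ and $Q_2$ are equivalent, then $Q_1=Q_2$.
\end{prop}

\begin{proof}
Consider one triple first. Let $I$ and $I^\sharp$ be the isometries \eqref{defI}
for $\Rs$ and $\Rs^\sharp$, both formed with $e=e_2$, and put
$T(\Rs)=I^{\sharp*}I$. Let $\Theta_Q$ be multiplication by $e^{ipQq}$ on
$\Hs\otimes\Hs$. By \eqref{IK} and its analogue for $\Rs^\sharp$,
\[
 T(\Rs_Q)=\Theta_{Q^\sharp}^*\,T(\Rs)\,\Theta_Q .
\]
Let $\mathcal E$ and $\mathcal F$ be the closures of $(\fR\cap\fR^\sharp)\Omega$
and $(\fL\cap\fL^\sharp)\Omega$. They are translation invariant. A non--scalar
$C\in\Rs\cap\alpha_x(\Rs^\sharp)$ lies in the first intersection, and $C$ or
$\alpha_{\rho_\pi}(C)$, according to the choice of $\sharp$, lies in the second.
So both spaces are larger than $\CC\Omega$.

We have $I=I^\sharp$ on $\mathcal E\otimes\Hs$ by \eqref{defI}, and on
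$\Hs\otimes\mathcal F$ by Lemma~\ref{compose}(i). Therefore
\[
 T(\Rs_Q)=\Theta_{Q-Q^\sharp}\qquad\text{on }\ \mathcal E\otimes\Hs\
 \text{ and on }\ \Hs\otimes\mathcal F .
\]
If $V$ is an equivalence, then $V\otimes V$ intertwines the operators $T$ of the
two warped triples, as well as all $\Theta_Q$. Choose nonzero vectors
$\xi\in\mathcal E_1$ and $\eta\in V^{-1}\mathcal F_2$ orthogonal to the vacuum.
With $D=Q_1-Q_2$ and $G=D-D^\sharp$ we obtain
$\Theta_G(\xi\otimes\eta)=\xi\otimes\eta$.

For $n\geq3$ an affine hyperplane meets each nonzero Lorentz orbit in a null
set. Averaging over the Lorentz group and using the continuity of $U$ shows that
the spectral measures of $\xi$ and $\eta$ vanish on every such hyperplane. For
almost every $q$ with respect to the second measure, the first is carried by
$\{p:pGq\in2\pi\mathbb Z\}$. This forces $Gq=0$. So the second measure is carried
by $\ker G$, and $G=0$. Finally, the explicit form of $\mathfrak q$ shows that
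$D=D^\sharp$ only for $D=0$.
\end{proof}

\subsection{Product States and Two Dimensions}

In two dimensions there is no transverse direction, and a different argument is
needed. It yields in all dimensions a consequence of equivalence for which no
localized observable is required.

A state $\varphi$ on $\BH$, not necessarily normal, has \emph{momentum} $p$ if
$\varphi(g(P))=g(p)$ for all $g\in C_0(\RR^n)$. We call it \emph{invisible} for a
triple $(\Ms,U,\Omega)$ if $\varphi=\omega$ on $\Ms^\infty$ and on
$\Ms'^{\,\infty}$.

\begin{lemma}\label{invisible}
Let $(\Ms,U,\Omega)$ be a triple. If $n=2$, assume that it is equivalent to
$(\Ms_D,U,\Omega)$ for some admissible $D\neq0$. Then it has an invisible state
with timelike momentum.
\end{lemma}

For $n\geq3$ this is easy. Take limit points of the vector states of
$U(\nu e_2)\Psi$, first as $\nu\to\infty$ and then as the spectral support of
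$\Psi$ shrinks to a timelike point. For $n=2$ the proof is given in the
appendix.

\begin{prop}\label{product}
Let $(\Rs,U,\Omega)$ be any triple. Suppose that its warpings by admissible
matrices $Q,Q'$ with parameters $\zeta<\zeta'$ are equivalent. Then there is a
state $\varphi$ with timelike momentum such that
\[
 \varphi(BA)=\omega(B)\,\omega(A),\qquad
 A\in\alpha_x(\Rs^\infty),\ B\in\alpha_y(\Rs'^{\,\infty}),
\]
for all $x,y\in\RR^n$. In particular, $\Rs\cap\alpha_x(\Rs')=\CC1$ for all $x$.
\end{prop}

\begin{proof}
Let $\varphi$ have momentum $p$, with GNS data $\pi,\Omega_\varphi$. Then
$\pi(U(y))\Omega_\varphi=e^{ipy}\Omega_\varphi$, so $\varphi$ is translation
invariant. For $A\in\Ci$, skew symmetric $G$ and $g\in C_c^\infty$ we have the
norm convergent integral $A_G\,g(P)=\int dy\,\check A(y)U(y)g(P)$. Here
$\check A$ is the Fourier transform of $k\mapsto\alpha_{Gk}(A)$, cut off smoothly
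outside the support of $g$. Hence
\begin{equation}\label{sharp}
 \pi(A_G)\Omega_\varphi=\pi(\alpha_{Gp}(A))\Omega_\varphi .
\end{equation}

Suppose that $\varphi$ is invisible for a triple with algebra $\mathcal N$. By
the Cauchy--Schwarz inequality there is a contraction $T_{\mathcal N}$ with
\[
 \varphi(B^*A)=\la B\Omega,T_{\mathcal N}A\Omega\ra,\qquad
 A\in\textstyle\bigcup_x\alpha_x(\mathcal N^\infty),\quad
 B\in\bigcup_x\alpha_x(\mathcal N'^{\,\infty}).
\]
It commutes with the translations. Since $\varphi(BA)$ is real for commuting
selfadjoint $A,B$, it maps the real subspace
$\Ks=\ov{\mathcal N_{sa}\Omega}$ into itself. Thus it is a contractive version of
the endomorphisms studied by Longo and Witten \cite{LoWi}. By \eqref{sharp}, a
state of momentum $p$ which is invisible for $\mathcal N_G$, with $G$ admissible,
is invisible for $\mathcal N$, and
\begin{equation}\label{delay}
 T_{\mathcal N_G}=U(2Gp)\,T_{\mathcal N}.
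\end{equation}

Now put $\Ms=\Rs_Q$, $D=Q'-Q$, and let $V$ be the equivalence. By
\eqref{semigroup} and induction,
\begin{equation}\label{iterate}
 V^\nu\Ms V^{-\nu}=\Ms_{\nu D},\qquad\nu\in\mathbb N .
\end{equation}
So $\Ms$ is the warping of $V^{-\nu}\Ms V^\nu$ by $\nu D$, and by (W3) all these
algebras have the same subspace $\Ks$. Take $\varphi$ from
Lemma~\ref{invisible}. Then \eqref{delay} gives
\[
 T_\Ms\Ks\subset\bigcap_\nu U(2\nu Dp)\Ks=\bigcap_xU(x)\Ks ,
\]
because $Dp$ lies in the interior of $\Ws$. For $\xi$ in this intersection and
$B\in\Ms'_{sa}$, the function $\la B\Omega,U(x)\xi\ra$ is real. By the spectrum
condition it is constant, so $\xi\in\CC\Omega$. As $T_\Ms^*\Omega=\Omega$, it
follows that $T_\Ms=E_0$. By \eqref{delay} also $T_\Rs=E_0$, which is the product
formula.

Finally let $C$ be an element of $\Rs\cap\alpha_x(\Rs')$, smeared with a test
function of compact support. Then
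$\omega(C^*C)=\varphi(C^*C)=|\omega(C)|^2$, so $C$ is a scalar. Removing the
smearing proves the last statement.
\end{proof}

For $n=2$ an admissible matrix is determined by $\zeta$.
Propositions~\ref{high} and~\ref{product} therefore prove the following result.

\begin{theorem}\label{inequiv}
Let $(\Rs,U,\Omega)$ be a triple in $n\geq2$ dimensions which has a localized
observable, and let $Q,Q'$ be admissible. Then $(\Rs_Q,U,\Omega)$ and
$(\Rs_{Q'},U,\Omega)$ are equivalent if and only if $Q=Q'$.
\end{theorem}

\subsection{Triples Which Are Unchanged by Warping}

Some hypothesis beyond the axioms is needed in Theorem~\ref{inequiv}, even for
$Q'=0$. The examples are free Araki--Woods algebras \cite{Sh}. For $n\geq3$ the
main point is to find a Poincar\'e representation which makes them causal and
commutes with the equivalences.

\begin{theorem}\label{example}
For every $n\geq2$ there is a triple $(\Rs,U,\Omega)$ with a mass gap which is
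equivalent to $(\Rs_Q,U,\Omega)$ for all admissible $Q$.
\end{theorem}

\begin{proof}
Let $\Hs_1$ be the one--particle space of the massive scalar free field,
tensored with $L^2(\mathfrak q)$. The Poincar\'e group acts on the first factor.
Let $\Ks_1\subset\Hs_1$ be the real tensor product of the standard subspace of
$\Ws$ with the real functions, and let $\Ks_1'$ be its symplectic complement. On
the full Fock space $\Hs=\bigoplus_N\Hs_1^{\otimes N}$ we have the tensor
product representation $U_0$ and the reversal $F$ of the order of the factors.
Let $\phi(\xi)$ be the sum of the left creation operator and its adjoint, and
$\phi'(\xi)=F\phi(\xi)F$. The Fock vacuum is cyclic and separating for
$\Rs=\phi(\Ks_1)''$, and $\Rs'=\phi'(\Ks_1')''$ \cite{Sh,CoLe}.

An $N$--particle vector is a function of momenta $p^1,\dots,p^N$ and labels
$z^1,\dots,z^N\in\mathfrak q$. Let $V_Q$ be multiplication by
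$\prod_{i<j}e^{ip^iQp^j}$. For smooth $\xi$ the kernel $e^{ik'Qk}$ gives
\[
 V_Q\phi(\xi)V_Q^*=\phi(\xi)_Q,\qquad V_Q\phi'(\xi)V_Q^*=\phi'(\xi)_{-Q}.
\]
For admissible $Q$ it follows that $V_Q\Rs V_Q^*\subset\Rs_Q$ and, by (W2),
$V_Q\Rs'V_Q^*\subset(\Rs_Q)'$. Hence $V_Q\Rs V_Q^*=\Rs_Q$.

For $\lambda=(x,\Lambda)$ put $U^\flat(\lambda)=U_0(\lambda)$ if
$\Lambda\Ws=\Ws$, and $U^\flat(\lambda)=FU_0(\lambda)$ if $\Lambda\Ws=-\Ws$.
These unitaries commute with every $V_Q$, $Q\in\mathfrak q$. Any Poincar\'e
representation which extends $U^\flat$ and fixes $\Omega$ makes $\Rs$ into a
triple.

To find one, set $Y=1$ if $n=2$. If $n\geq3$, let
$\theta(p)={\rm artanh}(p_1/p_0)$ and
\[
 \sigma={\rm sign}\big(\theta(p^1)-\theta(p^N)\big)\,
        {\rm sign}\big(|p^1_\perp|-|p^N_\perp|\big),\qquad
 Y=\tfrac12(1+F)+\tfrac12\sigma(1-F),
\]
with $\sigma=1$ for $N\leq1$. The involution $\sigma$ commutes with $F$. For
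$N\geq2$ it commutes with $U_0(\lambda)$ if $\Lambda\Ws=\Ws$ and anticommutes
with it if $\Lambda\Ws=-\Ws$. Thus $Y$ is a selfadjoint unitary and $YU_0Y$
extends $U^\flat$.

Let $\tau_Q$ shift all labels by $Q$. It normalizes $\Rs$ and commutes with
$YU_0Y$. Let $X$ be multiplication by $\prod_{i<j}e^{ip^i\bar zp^j}$, where
$\bar z=N^{-1}\sum_iz^i$. Then $X$ commutes with $U^\flat$, and
$X\tau_QX^*=V_Q\tau_Q$. Consequently $U=XYU_0YX^*$ extends $U^\flat$ and commutes
with $V_Q\tau_Q$. The latter unitary fixes $\Omega$ and maps $\Rs$ onto $\Rs_Q$.
\end{proof}

\section{Conclusions}

For a triple with a localized observable, Theorems~\ref{unique}
and~\ref{inequiv} show that $Q\mapsto(\Rs_Q,U,\Omega)$ is a bijection from the
admissible matrices onto the equivalence classes of causal triples obtainable by
deformation kernels. These classes form a half plane in four dimensions and a
half line in all other dimensions. Further normalized deformations, as envisaged
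in \cite[Sec.~5]{BLS}, must use more than a kernel in the total momentum. Those
of \cite{Le} do so.

We have not classified the exceptional triples. Proposition~\ref{product} gives
a necessary condition: if $\zeta$ is not an invariant, then the vacuum
correlations between a wedge and its complement can be removed completely at
finite energy. We also do not know whether $\Rs_Q$ determines $\Rs$.

\appendix
\section*{Appendix}
\setcounter{section}{1}\setcounter{theorem}{0}\setcounter{equation}{0}

It remains to prove Lemma~\ref{invisible} for $n=2$. The proof rests on the
behavior of warped four--point functions for large $\zeta$. In perturbation
theory on Moyal space, only planar graphs survive in this limit \cite{Fi,MRS}.
Lemma~\ref{planar} is a counterpart of that fact for arbitrary triples, without
a mass gap.

Put $k_\pm=k_0\mp k_1$ and $x_\pm=(x_1\pm x_0)/2$. Then $kx=k_+x_+-k_-x_-$,
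$V_+=\{k_\pm\geq0\}$ and $\Ws=\{x_\pm\geq0\}$. Let $Q_t$ be the matrix with
$\zeta=2t$, so that $(Q_tk)_\pm=tk_\mp$, and write $A_{\pm t}=A_{\pm Q_t}$.

Let $\Ds_0$ consist of the vectors with
$\|E(P_\pm\leq\delta)\xi\|=O(\delta^N)$ as $\delta\to0$, for all $N$ and both
signs. Call $\xi$ \emph{regular} if $\Delta^z\xi\in\Ms^\infty\Omega\cap\Ds_0$ for
all $z\in\CC$. The regular vectors are stable under $\Delta^z$, $S$ and $J$. In
particular they also lie in $\Ms'^{\,\infty}\Omega$.

They are dense in $\Hs_+=(\ker P_+P_-)^\perp$. Indeed, let
$f(x)=f_0(x_+)f_0(x_-)$, where $f_0$ is the Schwartz function supported in
$[0,\infty)$ with Laplace transform $\exp(-z^{1/2}-z^{-1/2})$. Then $\hat f$
vanishes exactly on $k_+k_-=0$, and to infinite order. The vectors
$e^{-\varepsilon(\log\Delta)^2}\int dx\,f(x)\alpha_x(A)\Omega$, $A\in\Ms$, are
therefore total in $\Hs_+$. They are regular because the relevant seminorms grow
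only exponentially under $\Delta^{is}$. Being invariant under $\Delta^{is}$, the
regular vectors form a core for $S$ and for $S^*$ on $\Hs_+$.

For regular $\xi=A\Omega$ and $\eta=B\Omega$, with $A\in\Ms^\infty$ and
$B\in\Ms'^{\,\infty}$, put
\[
 \xi\circ_t\eta=A_t\eta=B_{-t}\xi,\qquad t\geq0 .
\]

\begin{lemma}\label{planar}
For regular vectors $\xi_1,\xi_2,\eta_1,\eta_2$,
\[
 \lim_{t\to\infty}\la\xi_1\circ_t\eta_1,(1-E_0)\,\xi_2\circ_t\eta_2\ra
 =\la\xi_1,\xi_2\ra\la\eta_1,\eta_2\ra .
\]
\end{lemma}

\begin{proof}
Set $\delta=t^{-1/3}$, $F_\pm=E(P_\pm<\delta)$, $F=F_+F_-$ and
$F^c=(1-F_+)(1-F_-)$. We write $\approx$ for equality up to $O(\delta^N)$ for
every $N$. By \cite[Lemma~2.1(iii) and (2.3)]{BLS},
\[
 \|A_{\pm t}\Phi\|\leq{\rm const}\,(1+t)^3
 \sum_{|\mu|\leq3}\|\partial^\mu A\|\;\|(1+P_0)^6\Phi\| .
\]
So errors which are $\approx0$ in these seminorms may be neglected. This applies
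to the vectors $E(P_\pm\leq3\delta)\xi$ with $\xi$ regular.

\emph{Decomposition.} Choose a real smooth $\chi$ with $\chi(p)+\chi(-p)=1$ and
$\chi(p)=0$ for $p\geq1$. Let $A^{\downarrow\pm}$ be obtained from $A$ with the
kernel $\chi((k'_\pm-k_\pm)/\delta)$, and let
$A^{\uparrow\pm}=A-A^{\downarrow\pm}$. Then
$(A^{\uparrow\pm})^*=(A^*)^{\downarrow\pm}$.

Both parts are convolutions of $A$, along the $x_\pm$--axis, with a rescaled
distribution which is singular only at $0$ and decreases rapidly on the scale
$\delta^{-1}$. Hence they are smooth, with seminorms polynomially bounded in
$t$. Up to errors $\approx0$ in all seminorms, we may cut off the distribution
to $|x_\pm|\leq\delta^{-2}$. After the cut--off, either part is mapped into $\Ms$
by $\alpha_a$ whenever $a\in\Ws$ and $a_\pm\geq\delta^{-2}$. The same holds for
$B$, with $\alpha_{-a}$ and $\Ms'$.

For regular $\xi=A\Omega$ and $\eta=B\Omega$ we claim
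\begin{equation}\label{ab}
 {\rm(a)}\quad F_\pm(A^{\uparrow\pm})_t\,\eta\approx0,\qquad\qquad
 {\rm(b)}\quad(1-F_\mp)(A^{\downarrow\pm})_t\,\eta\approx0 .
\end{equation}
In (a), the momentum transfer allows us to replace $\eta$ by
$E(P_\pm\leq2\delta)\eta\approx0$. In (b), $k_\mp\geq\delta$ implies
$(Q_tk)_\pm\geq\delta^{-2}$. By (W2) the vector is then
$\approx(1-F_\mp)B_{-t}\,\chi(P_\pm/\delta)\xi\approx0$. The same statements hold
for $B_{-t}\xi$ and the parts of $B$. Adding (a) and (b) gives
\begin{equation}\label{mixed}
 F_\pm(1-F_\mp)\,\xi\circ_t\eta\approx0 .
\end{equation}

\emph{Small momenta.} Next we show that, in norm,
\begin{equation}\label{small}
 F\,\xi\circ_t\eta\longrightarrow E_0A\eta=E_0\,\xi\circ_t\eta .
\end{equation}
Let $v(a)=\alpha_a(A)\eta$ for $a\in\Ws$. If $a_\pm\geq1$, decompose $A$ as above
with $\delta'=a_\pm^{-1/2}$ in place of $\delta$. The cut--off version of
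$\alpha_a(A^{\downarrow\pm})$ commutes with $B$, and the other part is treated as
in (a). This gives $\|E(P_\pm\leq2\delta')v(a)\|\leq C_Na_\pm^{-N}$ for all $N$.
The derivatives of $v$ satisfy the same bounds. Therefore
\[
 \|F\partial^\mu v(a)\|\leq C_{\mu,N}(1+|a|)^{-N},\qquad
 0\leq a_\pm\leq4\delta^{-2},
\]
uniformly in $t$. Let $w(a)=\gamma(\delta^2a)Fv(a)$, where $\gamma$ is smooth,
equals $1$ on $[0,1]^2$ and vanishes if $a_+\geq4$ or $a_-\geq4$. Since
$w(a)=\int_{a+\Ws}db_+db_-\,\partial_+\partial_-w(b)$,
\[
 FA_t\eta=\int dE(k)\,w(Q_tk)
 =\int_\Ws db_+db_-\,E(\{k:b-Q_tk\in\Ws\})\,\partial_+\partial_-w(b).
\]
By dominated convergence this tends to
$\int_\Ws db_+db_-\,\partial_+\partial_-E_0v(b)=E_0v(0)$, proving \eqref{small}.

\emph{The remaining term.} In view of \eqref{mixed} and \eqref{small}, we must
find the limit of $\la A_{1,t}\eta_1,F^cB_{2,-t}\xi_2\ra$. By \eqref{ab},
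\begin{align*}
 \la A_{1,t}\eta_1,F^cB_{2,-t}\xi_2\ra
 &\approx\big\la(A_1^{\uparrow+})_t\eta_1,(B_2^{\uparrow-})_{-t}\xi_2\big\ra\\
 &\approx\big\la((B_2^*)^{\downarrow-})_{-t}\eta_1,
               ((A_1^*)^{\downarrow+})_t\xi_2\big\ra\\
 &\approx\big\la F(B_2^*)_{-t}\eta_1,F(A_1^*)_t\xi_2\big\ra .
\end{align*}
In the first step (b) removes the parts marked $\downarrow$, and then (a) removes
$F^c$. In the second we replace $\eta_1$ by $F^c\eta_1$ and apply (W2) to the
cut--off operators. This is possible because both components of $Q_tk'$ are at
least $\delta^{-2}$ when $k'_\pm\geq\delta$. In the third step (b) inserts $F_+$
on the left and $F_-$ on the right, and then (a) restores the full operators. By
\eqref{small}, the last expression tends to
$\la\eta_1,\eta_2\ra\la\xi_1,\xi_2\ra$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{invisible} for $n=2$]
Let $V$ be the equivalence. As in \eqref{iterate},
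$V^\nu\Ms V^{-\nu}=\Ms_{Q_t}$ with $t=t_\nu\to\infty$. Let $Z\in\Ms$ with
$\omega(Z)=0$. Put $Z_\nu=V^\nu ZV^{-\nu}$, and let $\hat Z$ be the weak limit
along the ultrafilter. For regular $\eta=B\Omega$ the operator $B_{-t}$ commutes
with $Z_\nu$, so
\[
 \la\eta,Z_\nu\eta\ra=\la Z_\nu^*\Omega,(B^*)_{-t}\eta\ra
 =\la Z_\nu^*\Omega,(1-E_0)\,\eta\circ_tS^*\eta\ra .
\]
Lemma~\ref{planar} now gives, for regular $\eta_1,\dots,\eta_N$,
\begin{equation}\label{HS}
 \Big|\sum_{i=1}^N\la\eta_i,\hat Z\eta_i\ra\Big|
 \leq\|Z\|\,\Big\|\sum_{i=1}^N\eta_i\otimes S^*\eta_i\Big\| .
\end{equation}
By the core property this holds for all $\eta_i\in\Hs_+$ in the domain of $S^*$.
For $Z\in\Ms'$ with $\omega(Z)=0$ the same bound holds with $S$ in place of
$S^*$.

By \eqref{borchers} and the Stone--von Neumann theorem,
$\Hs_+=L^2(\RR,d\theta)\otimes\mathfrak k$. Here $\theta$ is the rapidity of $P$,
$\Delta^{is}$ acts by shifts on the first factor, and the mass operator acts on
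the second. The mass spectrum contains a half line by Lemma~\ref{compose}(iii).
So there are orthonormal vectors $\psi_i\in\mathfrak k$ whose spectral supports
shrink to some $m>0$.

Let $g$ be a normalized Gaussian and $\eta_i=g\otimes\psi_i$. The $\eta_i$ are
orthonormal, and $\|S\eta_i\|$ and $\|S^*\eta_i\|$ are finite and independent of
$i$. Thus the right hand side of \eqref{HS} is $O(\sqrt N)$. Consider the states
\[
 \varphi_{g,N}=\lim_\nu\frac1N\sum_{i=1}^N
 \la V^{-\nu}\eta_i,\ \cdot\ V^{-\nu}\eta_i\ra .
\]
Any limit point $\varphi_g$ as $N\to\infty$ agrees with $\omega$ on $\Ms$ and on
$\Ms'$. Since $V$ commutes with $P$, the momentum distribution of $\varphi_g$ is
$|g(\theta)|^2d\theta$ on the shell of mass $m$. Let $g$ concentrate at
$\theta=0$. Any limit point of the $\varphi_g$ is then an invisible state with
momentum $(m,0)$.
\end{proof}

\end{document}
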